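\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathsf C}
\newcommand{\AC}{\textup{AC}}
\newcommand{\ER}{\textup{ER}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pclique}{\ensuremath{p\textsc{-Clique}}}
\newcommand{\pgap}{\ensuremath{p\textsc{-Gap}_g\textsc{-Clique}}}
\newcommand{\pcsp}{\ensuremath{p\textsc{-Csp}_r}}
\newcommand{\problem}[4]{\begin{center}\fbox{\parbox{13cm}{#1\\[1mm]
\begin{tabular}{rp{10cm}}\textit{Instance:}&#2.\\ \textit{Parameter:}&#3.\\
\textit{Question:}&#4\end{tabular}}}\end{center}}

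\title{A polynomial exponent for every approximation\\ of the parameterized clique problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume that cliques of size $k$ cannot be detected in time $f(k)\cdot n^{o(k)}$.
We prove that then no algorithm with running time $f(k)\cdot N^{O(k^{1/48})}$ finds a
clique of size $k$ in an $N$-vertex graph, even if the graph is promised to contain
a clique of size $g(k)$. Here $g$ is an arbitrary computable function. The previous
result under this hypothesis excludes running time $f(k)\cdot N^{O(1)}$. We also
obtain a polynomial exponent from the corresponding, weaker hypothesis on constraint
satisfaction problems of any fixed arity. Finally, we show unconditionally that
reductions computed by bounded-depth circuits cannot raise the constant $1/48$
above $1/2$.
\end{abstract}

\section{Introduction}
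A clique of size $k$ in a graph with $N$ vertices can be found by trying about $N^k$
sets. Does the task become easier if the graph is known to contain a much larger
clique, say one of size $2^k$, or of size $g(k)$ for some still faster growing
computable $g$? An algorithm that succeeds for some $g$ in time $f(k)\cdot N^{O(1)}$
amounts to an \emph{fpt-approximation} of the parameterized clique problem
\pclique~\cite{CGG}. Chen and Flum~\cite{CF} expressed the belief that there is no
such algorithm. They proved the analogous statement for bounded-depth circuits.

For general algorithms the answer depends on a hypothesis. Chalermsook et
al.~\cite{CCK} ruled out running time $f(k)\cdot N^{o(k)}$ for every $g$, assuming
the gap version of the Exponential Time Hypothesis (ETH). However, a refutation of
ETH has now been announced~\cite{OAI}, and this takes away the basis of their theorem.
Under $\textup{FPT}\ne\textup{W}[1]$, fpt-approximations have been excluded for
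constant ratios~\cite{Lin}, for ratios $k^{o(1)}$~\cite{KK,CFLL}, and recently for
ratios $k^{1-\varepsilon}$~\cite{Sub}, that is, for polynomial $g$. Whether this
assumption suffices for all $g$ is open.

Between ETH and $\textup{FPT}\ne\textup{W}[1]$ lies the \emph{Clique Hypothesis}. It
states that \pclique\ has no algorithm with running time $f(k)\cdot n^{o(k)}$, and it
is consistent with the new algorithms (see~\cite{LV}). A recent note~\cite{Note}
shows that it excludes running time $f(k)\cdot N^{O(1)}$ for every $g$. This leaves
a wide range between a constant exponent and the trivial exponent $k$. Already for
constant ratios, the self-reduction of~\cite{CFLL} yields only an exponent of order
$\log k$, while the exponent $k^{\Omega(1/\log\log k)}$ of~\cite{LRSW} was derived
from ETH.

\subsection*{Our work}
We show that under the Clique Hypothesis the exponent is polynomial in $k$, however
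large the gap is: no computable $g$ admits running time
\[
f(k)\cdot N^{O(k^{1/48})}
\]
(Theorem~\ref{thm:main}). We get the exponent $k^{1/(24r)}$ if we merely assume that
constraint satisfaction problems of arity $r$ with $k$ variables cannot be solved in
time $f(k)\cdot n^{o(k)}$. These problems include the clique problem for $r$-uniform
hypergraphs, for which the recent algorithm of~\cite{Fis} still has an exponent
linear in $k$. So a polynomial lower bound would survive a failure of the Clique
Hypothesis, as long as some fixed arity remains hard.

The proof rests on a linear code. It turns a message into arbitrarily many
\emph{views}, each shorter than the message by a factor $R$. For every position of
the message the views fall into at most $R^{24}$ types, and \emph{any two views of
the same type} determine the symbol at that position. The number of types does not
depend on the number of views, which gives an arbitrary gap. It is polynomial in $R$,
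which gives the polynomial exponent.

The use of locally decodable codes to create a gap for \pclique\ is due to
Lin~\cite{Lin} and was made systematic in~\cite{LRSW}. Our code combines two known
ideas. One is the decoding of a polynomial from its derivatives at two points of a
line, as in the work of Woodruff and Yekhanin~\cite{WY}. The other is that the trace
of a finite field has low degree and few values, a fact exploited for Reed--Solomon
codes by Guruswami and Rudra~\cite{GR} and by Guruswami and Wootters~\cite{GW}. The
priority for the statement about running time $f(k)\cdot N^{O(1)}$ belongs
to~\cite{Note}. Our proof does not use that note, and we have not compared the two
constructions.

One may hope to recover the optimal exponent $\Omega(k)$ of~\cite{CCK} by a better
code. Our second result says that this is impossible. The reduction we construct is
computed by $\AC^0$-circuits, and no reduction of this kind can establish an exponent
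beyond $O(\sqrt k)$, not even for the ratio $2$ (Theorem~\ref{thm:limit}). This result
is unconditional. Its proof joins Rossman's analysis of planted cliques~\cite{Ros}
with the sampling argument of Katz and Trevisan~\cite{KT}.

\section{Preliminaries}
We write $[n]:=\{1,\ldots,n\}$ and $\binom{h}{\le t}:=\sum_{i\le t}\binom hi$.
Logarithms are binary. Graphs are finite and simple, and $\omega(G)$ is the largest
size of a clique of $G$. In a random graph $G\in\ER(n,p)$ every pair of elements of
$[n]$ is an edge with probability $p$, independently of the other pairs.

\subsection*{Parameterized complexity}
Fix $r\ge2$. An \emph{$r$-ary instance} consists of $k$ variables ranging over $[n]$,
where $n\ge2$, and of one \emph{constraint} for each set of at most $r$ variables. A
constraint is a table listing the allowed assignments to that set.
\problem{\pcsp}{An $r$-ary instance with $k$ variables}{$k$}{Is there an assignment
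satisfying all constraints?}
The problem \pclique\ is the special case in which $r=2$ and every two variables must
receive adjacent vertices of a given graph on $[n]$.

By running time $f(k)\cdot n^{o(k)}$ we mean $f(k)\cdot n^{k/\sigma(k)+O(1)}$, where
$f$ and $\sigma$ are computable and $\sigma$ is nondecreasing and unbounded. In all
running times $f$ stands for some computable function.

Let $g:\mathbb N\to\mathbb N$ be computable with $g(k)\ge k$. We study the following
promise problem.
\problem{\pgap}{A graph $H$ with $N$ vertices and $k\in\mathbb N$, where
$\omega(H)\ge g(k)$ or $\omega(H)<k$}{$k$}{Is $\omega(H)\ge g(k)$?}
An algorithm that finds a $k$-clique whenever $\omega(H)\ge g(k)$ solves this
problem, since we can clock it and check its output. So does a cost approximation with
ratio $\rho$ in the sense of~\cite{CGG,CF}, if $g$ is chosen with
$g(k)/\rho(g(k))\ge k$.

\subsection*{Finite fields}
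Let $q$ be a prime power and let $\F$ be the field with $q^m$ elements. The
\emph{trace}
\[
\Tr(u):=u+u^q+\cdots+u^{q^{m-1}}
\]
maps $\F$ into its subfield $\F_q$. A nonzero polynomial over $\F$ of degree less than
$|\F|$ in each variable defines a nonzero function. For a tuple $Y=(Y_1,\ldots,Y_h)$
and $S\subseteq[h]$ we abbreviate $\prod_{i\in S}Y_i$ by $Y^S$.

\subsection*{Circuit complexity}
Circuits are built from inputs, constants, negations, and $\bigwedge$- and
$\bigvee$-gates of unbounded fan-in. They may have several outputs. The size of a
circuit is its number of gates. A \emph{$\lambda$-random restriction} leaves each
variable free with probability $\lambda$ and otherwise sets it to a uniformly random
bit, independently for all variables. In Section~\ref{sec:limit} we use H\aa stad's
Switching Lemma in the following form.

\begin{lem}[\cite{Has}]\label{lem:switch}
There is an absolute constant $\gamma$ such that the following holds. If a
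$\lambda$-random restriction is applied to a DNF or a CNF of width at most $\ell$,
then the resulting function has a decision tree of depth at most $\ell$, except with
probability at most $(\gamma\lambda\ell)^\ell$.
\end{lem}

\section{The exponent of approximating \pclique}

\begin{theo}\label{thm:main}
Let $r\ge2$. Assume that for some computable $g$ the problem \pgap\ can be solved in
time
\[
f(k)\cdot N^{O(k^{1/(24r)})}.
\]
Then \pcsp\ can be solved in time $f(k)\cdot n^{o(k)}$. In particular, under the
Clique Hypothesis there is no computable $g$ for which \pgap\ can be solved in time
$f(k)\cdot N^{O(k^{1/48})}$.
\end{theo}

We first construct the code and then turn it into a reduction.

\subsection{A code with many views and few types}

\begin{lem}\label{lem:code}
There is a constant $t_0$ such that from $t\ge t_0$ and $K\in\mathbb N$ one can
compute
\begin{itemize}
\item a finite field $\F$ with $|\F|>K$, a finite set $W$, and a number $L$,
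\item for every $c\in\F^*:=\F\setminus\{0\}$ a linear map $E_c:\F^W\to\F^L$,
\item for every $w\in W$ a function $\tau_w$ on $\F^*$ with at most $2^{24t}$ values,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(C1)] $3\cdot2.1^t+1\le|W|/L\le2^{6t}$.
\item[(C2)] If $c\ne c'$ and $\tau_w(c)=\tau_w(c')$, then there is a linear map
$\dec_{w,c,c'}:\F^L\times\F^L\to\F$ with
\[
\dec_{w,c,c'}(E_cx,E_{c'}x)=x(w)\qquad\text{for all $x\in\F^W$.}
\]
\end{enumerate}
\end{lem}

We call $E_cx$ the \emph{view} of the message $x$ at $c$, and $\tau_w(c)$ the
\emph{type} of $c$ at $w$.

\begin{proof}
Set $q:=16$ and $h:=6t$. Choose $m\ge2$ with $q^m>K$, let $\F$ be the field with
$q^m$ elements, and put $\Delta:=q^{m-1}$. For $w\in\F^h$ we write $w^q$ for
$(w_1^q,\ldots,w_h^q)$.

\medskip\noindent\textit{Messages.}
Let $\mathcal P$ be the space of all polynomials over $\F$ in the variables
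$Y_1,\ldots,Y_h,Z_1,\ldots,Z_h$ of the form
\[
P(Y,Z)=\sum_{S\subseteq[h],\ |S|\le2t}Y^S\cdot P_S(Z),
\]
where every $P_S$ has degree less than $\Delta$ in each variable. Its dimension is
$\binom h{\le2t}\Delta^h$.

The substitution $Z_i:=Y_i^q$ sends $Y_i^aZ_i^b$, where $a\in\{0,1\}$ and $b<\Delta$,
to $Y_i^{a+qb}$. The exponent $a+qb$ determines $a$ and $b$, and it is less than
$|\F|$. Hence the linear map sending $P\in\mathcal P$ to the function
$w\mapsto P(w,w^q)$ on $\F^h$ is injective. We can therefore choose $W\subseteq\F^h$
with $|W|=\dim\mathcal P$ such that for every $x\in\F^W$ there is exactly one
$P\in\mathcal P$ with
\begin{equation}\label{eq:message}
P(w,w^q)=x(w)\qquad\text{for all $w\in W$.}
\end{equation}
This $P$ depends linearly on $x$.

\medskip\noindent\textit{Views and types.}
For $c\in\F^*$ consider the univariate polynomial
\[
B_c(X):=-\sum_{j=1}^{m-1}c^{\,q^j-1}X^{q^{j-1}}.
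\]
Its degree is $\Delta/q$. By the definition of the trace,
\begin{equation}\label{eq:trace}
B_c(u^q)=u-\frac{\Tr(cu)}c\qquad\text{for all $u\in\F$.}
\end{equation}
For $T\subseteq[h]$ let $\partial_TP:=\sum_{S\supseteq T}Y^{S\setminus T}P_S(Z)$.
As $P$ is multilinear in $Y$, we have
\begin{equation}\label{eq:taylor}
P(Y+U,Z)=\sum_{T\subseteq[h]}U^T\cdot\partial_TP(Y,Z).
\end{equation}
We set
\[
Q_{c,T}(Z):=\partial_TP\big(B_c(Z_1),\ldots,B_c(Z_h),Z\big).
\]
This polynomial has degree less than $\Delta+\Delta/q$ in each variable. The view
$E_cx$ is the list of the coefficients of all $Q_{c,T}$ with $|T|\le t$, where $P$ is
given by~\eqref{eq:message}. So $E_c$ is linear, and we can take
\[
L:=\binom h{\le t}\Big(\frac{17\Delta}{16}\Big)^h.
\]
For $w\in W$ we define
\[
\tau_w(c):=\big(\Tr(cw_1),\ldots,\Tr(cw_h)\big)\in\F_q^h.
\]
This function has at most $16^{6t}=2^{24t}$ values, whatever $m$ is.

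\medskip\noindent\textit{Property (C2).}
Assume $c\ne c'$ and $\tau:=\tau_w(c)=\tau_w(c')$. By~\eqref{eq:trace},
\[
\big(B_c(w_1^q),\ldots,B_c(w_h^q)\big)=w-c^{-1}\tau,
\]
and likewise for $c'$. Thus both views speak about points of the same line through
$w$. The restriction of $P$ to this line,
\[
\varphi(X):=P(w-X\tau,\ w^q),
\]
has degree at most $2t$. From~\eqref{eq:taylor} we get
\[
\varphi(c^{-1}+X)=\sum_{T\subseteq[h]}(-X)^{|T|}\,\tau^T\,Q_{c,T}(w^q).
\]
The coefficients of $X^0,\ldots,X^t$ on the right are linear functions of $E_cx$. So
$E_cx$ linearly determines $\varphi$ modulo $(X-1/c)^{t+1}$. In the same way
$E_{c'}x$ determines $\varphi$ modulo $(X-1/c')^{t+1}$. These two moduli are coprime
and their product has degree $2t+2>\deg\varphi$. By the Chinese Remainder Theorem the
two views linearly determine $\varphi$, and hence $\varphi(0)=x(w)$.

\medskip\noindent\textit{Property (C1).}
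The upper bound holds as $|W|\le2^h\Delta^h$ and $L\ge\Delta^h$. For the lower bound
we use
\[
\binom{6t}{2t}\ge\frac1{6t+1}\Big(\frac{3^6}{2^4}\Big)^t
\qquad\text{and}\qquad
\binom{6t}{\le t}\le\Big(\frac{6^6}{5^5}\Big)^t.
\]
The first inequality holds because the term with index $2t$ is the largest one in the
binomial expansion of $(\frac13+\frac23)^{6t}$. The second holds because in the
expansion of $(\frac16+\frac56)^{6t}$ every $\binom{6t}i$ with $i\le t$ is multiplied
by at least $(5^5/6^6)^t$. Therefore
\[
\frac{|W|}L\ \ge\ \frac1{6t+1}
\left(\frac{3125}{1024}\Big(\frac{16}{17}\Big)^6\right)^{\!t}
\ \ge\ \frac{2.12^t}{6t+1},
\]
which is at least $3\cdot2.1^t+1$ for all sufficiently large $t$.
\end{proof}

\subsection{A graph of views}
In the next proposition the bound in (G2) and the number of vertices do not depend
on $K$.

\begin{prop}\label{prop:gap}
Let $r\ge2$. There is a computable function $k_0$ such that the following holds for
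all $t\ge t_0$ and $K\in\mathbb N$. From an $r$-ary instance with $k\ge k_0(t,K)$
variables over $[n]$ one can construct a graph $H$ with at most $n^{k/2.1^t}$
vertices such that:
\begin{enumerate}
\item[(G1)] if the instance is satisfiable, then $\omega(H)\ge K$;
\item[(G2)] if it is not satisfiable, then $\omega(H)\le2^{24rt}$.
\end{enumerate}
The construction takes time $f(t,K,k)\cdot n^{2k/2.1^t+O(1)}$.
\end{prop}

\begin{proof}
We take the code of Lemma~\ref{lem:code} and set $M:=|W|$ and
$R:=\lfloor M/L\rfloor$. By (C1),
\[
3\cdot2.1^t\le R\le2^{6t}.
\]
We choose the decoding maps so that $\dec_{w,c,c'}(y,y')=\dec_{w,c',c}(y',y)$.

Call the pairs $(w,j)$ with $w\in W$ and $0\le j<R$ \emph{cells}. We distribute the
variables over the cells, at most $b:=\lceil k/(MR)\rceil$ to each. Let
$\Sigma:=\F^e$, where $e$ is minimal with $|\F|^e\ge n^b$. Then
$|\Sigma|\le|\F|\cdot n^b$. We fix a surjection $\Sigma\to[n]^b$, for instance by
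numbering the elements of $\Sigma$ and taking the last $b$ digits to base $n$. In this
way an element of $\Sigma$ placed in a cell assigns values to the variables of that
cell. A tuple $(x_0,\ldots,x_{R-1})$ of elements of $\Sigma^W$ then yields an
assignment to all variables, by placing $x_j(w)$ in the cell $(w,j)$. Every
assignment arises in this way.

We apply the linear maps of the code to each of the $e$ coordinates separately. Thus
$E_c$ maps $\Sigma^W$ to $\Sigma^L$, and (C2) continues to hold.

\medskip\noindent\textit{The graph.}
The vertices of $H$ are the triples $(c,y,z)$ with
\[
c\in\F^*,\qquad y=(y_0,\ldots,y_{R-1})\in(\Sigma^L)^R,\qquad z\in\Sigma^W,
\qquad\text{and}\qquad\sum_{j<R}c^jy_j=E_cz.
\]
Two vertices $(c,y,z)$ and $(c',y',z')$ are adjacent if $c\ne c'$ and the following
conditions hold.
\begin{enumerate}
\item[(a)] $\sum_{j<R}(c')^jy_j=E_cz'$ \ and \ $\sum_{j<R}c^jy'_j=E_{c'}z$.
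\item[(b)] For all $w$ with $\tau_w(c)=\tau_w(c')$ and all $j<R$, place
$\dec_{w,c,c'}(y_j,y'_j)$ in the cell $(w,j)$. Then every constraint all of whose
variables have received a value is satisfied.
\end{enumerate}
Condition (a) is the usual comparison of rows with columns in a product code, here in
the product of our code with a Reed--Solomon code.

As $RL+M\le2M$ and $n\ge2$, the number of all triples $(c,y,z)$ is at most
\[
|\F|\cdot\big(|\F|\cdot n^b\big)^{2M}\le n^{2k/R+\beta},
\qquad\text{where }\beta:=2M+(2M+1)\log|\F|.
\]
We set $k_0(t,K):=\lceil R\beta\rceil$. For $k\ge k_0(t,K)$ this number is at most
$n^{3k/R}\le n^{k/2.1^t}$. Testing a triple, or a pair of triples, takes time
$f(t,K,k)\cdot n^{O(1)}$. This gives the bounds on size and time.

\medskip\noindent\textit{Property (G1).}
Let $(x_0,\ldots,x_{R-1})$ yield a satisfying assignment. For $c\in\F^*$ consider
\[
\Big(c,\ (E_cx_0,\ldots,E_cx_{R-1}),\ \sum_{j<R}c^jx_j\Big).
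\]
By linearity these triples are vertices and any two of them satisfy (a). By (C2) the
element placed in a cell $(w,j)$ in (b) is $x_j(w)$, so (b) holds as well. We obtain a
clique of size $|\F|-1\ge K$.

\medskip\noindent\textit{Property (G2).}
Let $\mathcal K$ be a clique with more than $2^{24rt}$ vertices. The first components
of its vertices are pairwise distinct. Since $R\le2^{6t}$, we can pick $R$ of these
vertices. Let $c_1,\ldots,c_R$ be their first and $z_1,\ldots,z_R$ their third
components. By interpolation there are $x_0,\ldots,x_{R-1}\in\Sigma^W$ with
$\sum_{j<R}c_i^jx_j=z_i$ for all $i\in[R]$.

Let $(c,y,z)$ be any vertex of $\mathcal K$. For every $i\in[R]$,
\[
\sum_{j<R}c_i^jy_j=E_cz_i=\sum_{j<R}c_i^j\,E_cx_j.
\]
The first equality holds by (a) if $c\ne c_i$, and by the definition of a vertex if
$c=c_i$. As the Vandermonde matrix of $c_1,\ldots,c_R$ is invertible,
\begin{equation}\label{eq:honest}
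y_j=E_cx_j\qquad\text{for all $(c,y,z)\in\mathcal K$ and all $j<R$.}
\end{equation}

We claim that $(x_0,\ldots,x_{R-1})$ yields a satisfying assignment. Take any
constraint, and let $(w_1,j_1),\ldots,(w_r,j_r)$ be cells, not necessarily distinct,
containing its variables. The tuple $(\tau_{w_1}(c),\ldots,\tau_{w_r}(c))$ takes at
most $2^{24rt}$ values. Hence it is the same for two distinct vertices $(c,y,z)$ and
$(c',y',z')$ of $\mathcal K$. For this pair, (b) places an element in each cell
$(w_i,j_i)$. By~\eqref{eq:honest} and (C2) this element is $x_{j_i}(w_i)$. Since the
two vertices are adjacent, the constraint is satisfied.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathbb A$ solve \pgap\ in time $f(k)\cdot N^{a\cdot k^{1/(24r)}}$, where
$a\ge1$ is an integer. For $t\ge t_0$ we set
\[
s_t:=2^{24rt}\qquad\text{and}\qquad K_t:=g(s_t+1).
\]
Let $t(k)$ be the largest $t$ with $t_0\le t\le k$ and $k_0(t,K_t)\le k$. It is
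defined for all but finitely many $k$, and for these exceptions we solve \pcsp\ by
exhaustive search. The function $k\mapsto t(k)$ is computable, nondecreasing, and
unbounded.

Given an $r$-ary instance with $k$ variables, we put $t:=t(k)$, construct the graph
$H$ of Proposition~\ref{prop:gap} for $t$ and $K_t$, and run $\mathbb A$ on
$(H,s_t+1)$. By (G1) and (G2) this input satisfies the promise, and $\mathbb A$
accepts it exactly if the instance is satisfiable. As
$(s_t+1)^{1/(24r)}\le2^{t+1}$, the run of $\mathbb A$ takes at most
\[
f(s_t+1)\cdot\big(n^{k/2.1^t}\big)^{a\cdot2^{t+1}}
=f(s_t+1)\cdot n^{2ak/1.05^{t(k)}}
\]
steps. Together with the construction of $H$, this is a running time of the form
$f(k)\cdot n^{o(k)}$. The last statement of the theorem is the case $r=2$.\qed

\medskip
The theorem extends to other induced subgraphs. Let $\Pi$ be a class of graphs closed
under isomorphism and induced subgraphs. By $\omega_\Pi(H)$ we denote the largest
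number of vertices of an induced subgraph of $H$ that belongs to $\Pi$.

\begin{cor}
Assume the Clique Hypothesis. Let $\Pi$ contain all complete graphs but not all
edgeless graphs, or vice versa. Then there is a $\delta>0$ such that for no computable
$g$ can $\omega_\Pi(H)\ge g(k)$ be distinguished from $\omega_\Pi(H)<k$ in time
$f(k)\cdot N^{O(k^\delta)}$.
\end{cor}

\begin{proof}
Passing to complements if necessary, we may assume that $\Pi$ contains all complete
graphs but not the edgeless graph with $a+1$ vertices, where $a\ge1$. Then
$\omega_\Pi(H)\ge\omega(H)$. If $\omega(H)<k$, then the Erd\H os--Szekeres bound on
Ramsey numbers gives $\omega_\Pi(H)<\binom{k-1+a}a\le k^a$. Let $\delta:=1/(48a)$. An
algorithm as in the statement, run with parameter $k^a$, would distinguish
$\omega(H)\ge g(k^a)$ from $\omega(H)<k$ in time $f(k^a)\cdot N^{O(k^{1/48})}$. This
contradicts Theorem~\ref{thm:main}.
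\end{proof}

This covers, for example, independent sets, induced forests, and induced bipartite or
planar subgraphs.

\begin{rem}\label{rem:ac}
Apply Proposition~\ref{prop:gap} to \pclique, with $t$, $K$, and $k$ fixed. The vertex
set of $H$ depends only on $n$. By (b), every entry of the adjacency matrix of $H$ is a
constant or a conjunction of entries of the adjacency matrix of the input graph. So
the reduction is computed by circuits of depth $1$ and size $O(N^2+n^2)$. In terms of
the bound $s=2^{48t}$ in (G2), the number of vertices satisfies
$N\le n^{k/s^{1/48}}$.
\end{rem}

\section{The limits of $\AC^0$-reductions}\label{sec:limit}
To derive the optimal exponent from the Clique Hypothesis along these lines, we would
need $N=n^{O(k/s)}$ in Remark~\ref{rem:ac}. This cannot be achieved in bounded depth,
even for a gap of $2$ and even by circuits much larger than their output.

\begin{theo}\label{thm:limit}
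Let $k\ge100$ and $s,d\ge1$. Let $(\C_n)_n$ be circuits of depth at most $d$ and size
at most $n^{k/50}$, where $\C_n$ maps graphs on $[n]$ to graphs on a set $[N(n)]$.
Assume that for all graphs $G$ on $[n]$,
\[
\omega(G)\ge k\ \Longrightarrow\ \omega(\C_n(G))\ge2s
\qquad\text{and}\qquad
\omega(G)<k\ \Longrightarrow\ \omega(\C_n(G))\le s.
\]
Then $N(n)>n^{k/(200\sqrt s)}$ for all sufficiently large $n$.
\end{theo}

Here $\C_n$ has one input for every pair in $[n]$ and one output for every pair in
$[N(n)]$. By the theorem, such a reduction turns a lower bound $n^{\Omega(k)}$ into no
more than a lower bound $N^{O(\sqrt s)}$.

\subsection{Dependence on a planted clique}
Let $p:=n^{-4/k}$ and $G\in\ER(n,p)$. Independently, let $A:[k]\to[n]$ be a uniformly
random injection. For a set $X$ of pairs in $[k]$, let $A(X)$ be its image, and let
$G+A(X)$ be the graph $G$ with these pairs added as edges.

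Let $\Phi$ be a function on the graphs with vertex set $[n]$. We regard
$X\mapsto\Phi(G+A(X))$ as a function of $\binom k2$ Boolean variables. Let
$\dep(\Phi)$ be the set of pairs on which it depends, and let
$\supp(\Phi)\subseteq[k]$ be the set of their endpoints. Both sets are random, as they
depend on $G$ and $A$. For a tuple of functions, $\dep$ and $\supp$ are the unions of
the corresponding sets of its components.

The next lemma is in essence due to Rossman~\cite{Ros}. We include a proof because we
need it for tuples.

\begin{lem}\label{lem:support}
Fix $k,d,c,m\ge1$. Let $\Phi$ be a tuple of at most $m$ Boolean functions, each
computed by a circuit of depth at most $d$ and size at most $n^c$. Then for
$1\le v\le k/4$,
\[
\Pr_{G,A}\big[\,|\supp(\Phi)|=v\,\big]=O(n^{-v/3}),
\]
where the implied constant depends only on $k$, $d$, $c$, and $m$.
\end{lem}

\begin{proof}
Let $n$ be large and $\lambda:=n^{-1/k}$. We generate $G$ as follows. Each edge
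variable is kept with probability $2p/(1-\lambda)$ and is otherwise set to $0$. Then a
$\lambda$-random restriction is applied to the variables that were kept. The variables
set to $1$ form a graph $G\in\ER(n,p)$. Each variable stays free with some probability
$\pi\ge p\lambda=n^{-5/k}$, and different variables are treated independently.

A $\lambda$-random restriction is the composition of $d$ restrictions that are
$\lambda^{1/d}$-random. If the inputs of an $\bigwedge$- or $\bigvee$-gate have
decision trees of depth at most $\ell$, then the gate is a CNF or a DNF of width at
most $\ell$. So we can apply Lemma~\ref{lem:switch} level by level. Except with
probability $m\,n^c(\gamma\lambda^{1/d}\ell)^\ell$, all components of the restricted
$\Phi$ have decision trees of depth at most $\ell$. We choose the constant $\ell$ so
that this probability is at most $n^{-k^2}$ for large $n$. Outside the exceptional
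event, the restricted $\Phi$ depends on at most $J:=m2^\ell$ variables.

For a set $D$ of pairs in $[n]$, let $\mathcal E(D)$ be the event that $\Phi$ depends
on every variable in $D$ once the variables outside $D$ are fixed according to $G$.
This event is determined by the variables outside $D$. Hence it is independent of the
event that all variables in $D$ stay free. If both events occur, then the restricted
$\Phi$ depends on every variable in $D$. For $e\le\binom k2$, the expected number of
sets $D$ of size $e$ for which both occur is therefore
\begin{equation}\label{eq:count}
\pi^e\sum_{|D|=e}\Pr[\mathcal E(D)]\ \le\ 2^J+n^{2e}\cdot n^{-k^2}\ =\ O(1).
\end{equation}

Now let $X$ be a set of $e$ pairs in $[k]$ with exactly $v$ endpoints. If
$\dep(\Phi)=X$, then the pairs outside $X$ are irrelevant. So for every pair in $X$
there are two subsets of $X$ that differ only in this pair and give different values.
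Hence $\mathcal E(A(X))$ occurs. Every fixed set $D$ equals $A(X)$ with probability
$O(n^{-v})$. Thus~\eqref{eq:count} yields
\[
\Pr[\dep(\Phi)=X]=O(n^{-v}\pi^{-e})=O(n^{-v+5e/k}).
\]
As $e\le v^2/2\le vk/8$, the exponent is at most $-3v/8$. The lemma follows by summing
over the boundedly many sets $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
Assume that $N:=N(n)\le n^{k/(200\sqrt s)}$ for infinitely many $n$, and consider only
these $n$. Call a subset of $[k]$ \emph{medium} if its size is larger than $k/8$ and
at most $k/4$. By Lemma~\ref{lem:support}, a fixed $\Phi$ as in that lemma has a
medium support with probability $O(n^{-k/24})$. For $U\subseteq[N]$ let $\Phi_U$ be
the tuple of the outputs of $\C_n$ that belong to pairs in $U$. We show that each of
the following three claims holds with probability $1-o(1)$.

\medskip\noindent\textit{Claim 1.} Every output of $\C_n$ has a support of size at
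most $k/8$.

\smallskip\noindent
Replace each $\bigwedge$- and $\bigvee$-gate by a chain of binary gates. This gives at
most $n^{k/25}$ gates. Each of them computes a function that has a circuit of depth at
most $d$ and size at most $n^{k/50}$. The support of an input has at most $2\le k/8$
elements. The support of any other gate is contained in the union of the supports of
its at most two predecessors. So a first gate with a support larger than $k/8$ has a
medium support. Such a gate exists with probability $O(n^{k/25-k/24})=o(1)$.

\medskip\noindent\textit{Claim 2.} For every $U\subseteq[N]$ with $|U|\le8\sqrt s$ we
have $|\supp(\Phi_U)|\le k/8$.

\smallskip\noindent
Suppose that Claim~1 holds and that $|\supp(\Phi_U)|>k/8$. Adding the components of
$\Phi_U$ one at a time, we reach a subtuple with a medium support. Over all $U$ there
are $O(N^{8\sqrt s})=O(n^{k/25})$ subtuples, each with at most $64s$ components. So
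again the probability is $o(1)$.

\medskip\noindent\textit{Claim 3.} For every $i\in[k]$ the graph $G_i:=G+A(X_i)$ has
no $k$-clique, where $X_i$ is the set of all pairs in $[k]\setminus\{i\}$.

\smallskip\noindent
For $0\le j\le k-1$, the expected number of $k$-cliques of $G_i$ with exactly $j$
vertices in $A([k]\setminus\{i\})$ is
\[
O\Big(n^{k-j}\,p^{\binom k2-\binom j2}\Big)
=O\Big(n^{(k-j)(1-2(k+j-1)/k)}\Big)=o(1).
\]

\medskip
Fix $n$, $G$, and $A$ satisfying all three claims. Let $G^*$ arise from $G$ by making
$A([k])$ a clique. Then $\C_n(G^*)$ has a clique $\mathcal K$ of size $2s$. For
$i\in[k]$ let $\Gamma_i$ be the graph on $\mathcal K$ whose edges are the pairs whose
output has $i$ in its support.

An output without $i$ in its support has the same value on $G^*$ and on $G_i$. Hence
an independent set of $\Gamma_i$ is a clique of $\C_n(G_i)$, and by Claim~3 it has at
most $s$ elements. The vertices missed by a maximal matching are independent.
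Therefore $\Gamma_i$ has a matching with at least $s/2$ edges.

Choose $U\subseteq\mathcal K$ by taking each vertex independently with probability
$1/\sqrt s$. For every $i$, the set $U$ contains an edge of $\Gamma_i$ with
probability at least
\[
1-(1-1/s)^{s/2}\ \ge\ 1-\exp(-1/2)\ >\ 0.39.
\]
By Markov's inequality, $|U|>8\sqrt s$ has probability at most $1/4$. So for every
$i$, with probability greater than $1/8$, the set $U$ has at most $8\sqrt s$ elements
and $i\in\supp(\Phi_U)$. Summing over $i$, we find a set $U$ with $|U|\le8\sqrt s$ and
$|\supp(\Phi_U)|>k/8$. This contradicts Claim~2.\qed

\medskip
Thus the best exponent that bounded-depth reductions can derive from the Clique
Hypothesis lies between $k^{1/48}$ and $O(k^{1/2})$. We have not determined it. Nor
have we been able to exclude all fpt-approximations of \pclique\ under the sole
assumption $\textup{FPT}\ne\textup{W}[1]$. The graphs of Proposition~\ref{prop:gap}
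are too large for an fpt-reduction, and that problem remains open.

\end{document}
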